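\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\title[Rational cubics of discriminant 18]{Rational cubic fourfolds of
discriminant 18\\ via the Segre threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, computer-free proof of the theorem of Addington, Hassett,
Tschinkel, and V\'arilly-Alvarado on rational cubic fourfolds of
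discriminant 18. It rests on an explicit equation, whose restriction to
$\bP^1\times\bP^1\times\bP^1$ factors, and whose moduli can be counted by hand
at the Fermat cubic.
\end{abstract}

\maketitle

Let $\cC$ be the twenty-dimensional moduli space of smooth complex cubic
fourfolds, and $\cC_d\subset\cC$ the locus of special cubics of discriminant
$d$ \cite{Has00}. Rationality has been established for, among others:
\begin{itemize}
\item the members of $\cC_{14}$, $\cC_{26}$, $\cC_{38}$, and $\cC_{42}$
\cite{BRS,RS19,RS23};
\item cubics in countably many divisors of $\cC_8$ \cite{Has99} and of
$\cC_{18}$ \cite{AHTV}.
\end{itemize}
This note concerns the last case. For a cubic fourfold $X$, write $h$ for the
hyperplane class and $A(X)=H^4(X,\bZ)\cap H^{2,2}(X)$. We reprove the main
theorem of \cite{AHTV} in the following form.

\begin{theo}\label{theo:main}
There is a non-empty Zariski open set $U\subset\cC_{18}$ such that $X\in U$ is
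rational whenever $A(X)$ contains classes $\sigma$ and $\Sigma$ with
\begin{equation}\label{eq:classes}
\sigma.h^2=6,\qquad \sigma.\sigma=18,\qquad \sigma.\Sigma\not\equiv 0 \pmod 3.
\end{equation}
The cubics carrying such classes form a countably infinite union
$\bigcup\cC_K$ of codimension-two subvarieties of $\cC$. This union lies in
$\cC_{18}$ and is dense there in the Euclidean topology.
\end{theo}

The strategy is due to Addington, Hassett, Tschinkel, and V\'arilly-Alvarado:
a net of quadrics through two disjoint planes fibers $X$ in sextic del Pezzo
surfaces of class $\sigma$, and $\Sigma$ forces the generic fiber to be
rational. Their proof is the only one we know of; later work such as
\cite{BVA} quotes it. They start from the elliptic ruled surface in the base
locus of the net. They reach the general member of $\cC_{18}$ through a
Hilbert scheme of pairs and two Macaulay2 computations, and they identify the
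fibers using Homma's theorem on the ideal of the ruled surface and small
resolutions of a nodal threefold.

We work instead with the equation \eqref{eq:F} below, whose shape is suggested
by the example in \cite[\S6]{AHTV}. The ruled surface then plays no role. The
count of moduli reduces to inspecting eight monomials, and the description of
the fibers to the identity \eqref{eq:factor}. These two steps are our
contribution. The remaining steps use classical arguments, credited where they
appear, in place of Blunk's Brauer classes, the integral Hodge conjecture, and
the explicit lattice embeddings of \cite{AHTV}. Like that paper, we rely on the
Torelli theorem, on Hassett's description of $\cC_d$, and on Manin's theorem
about sextic del Pezzo surfaces with a rational point.

Section~\ref{sect:family} introduces the equation and counts its moduli, and
Section~\ref{sect:fibers} describes the fibers.
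Section~\ref{sect:cycles} gives the rationality criterion for the generic
fiber. Theorem~\ref{theo:main} is deduced in Section~\ref{sect:rational}.

\section{Bilinear forms and cubic fourfolds}
\label{sect:family}

Split the coordinates on $\bP^5$ as $x=(x_1,x_2,x_3)$ and $y=(y_1,y_2,y_3)$.
Let $B$ be the affine space of tuples $b=(Q,\ell,\lambda,\mu)$, where
$Q_1,Q_2,Q_3$ are bilinear forms in $x$ and $y$, where $\ell_1,\ell_2,\ell_3$
are linear forms on $\bP^5$, and where $\lambda,\mu\in\bC$. Let
$X_b\subset\bP^5$ be the zero locus of the cubic form
\begin{equation}\label{eq:F}
F_b=\sum_{i=1}^3 \ell_iQ_i
+\lambda\det\Big(\frac{\partial Q_i}{\partial y_j}\Big)
+\mu\det\Big(\frac{\partial Q_i}{\partial x_j}\Big).
\end{equation}

\begin{theo}\label{theo:moduli}
For general $b$ the cubic $X_b$ is smooth, and the image of the resulting map
$B\dashrightarrow\cC$ has dimension at least $19$.
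\end{theo}

\begin{proof}
Let $b_0$ be given by $Q_i=x_iy_i$, $\ell_i=x_i-y_i$, and $\lambda=\mu=0$. Then
\[
F_{b_0}=\sum_{i=1}^3 x_iy_i(x_i-y_i),
\]
which is the Fermat cubic in other coordinates. Its partial derivatives
$2x_iy_i-y_i^2$ and $x_i^2-2x_iy_i$ have no common zero in $\bP^5$, so
$X_{b_0}$ is smooth.

Consider the map $(g,b)\mapsto F_b\circ g$ from $\GL_6\times B$ to the
$56$-dimensional space of cubic forms. Let $I$ be the image of its differential
at $(1,b_0)$. Since $\dim\GL_6=36$, it suffices to prove that $I$ has
codimension at most one.

Varying $\ell$ shows that $I$ contains all cubics divisible by some $x_iy_i$.
Varying $g$ gives all cubics divisible by a partial derivative of $F_{b_0}$.
Thus $I$ contains every monomial divisible by some $x_i^2$, $x_iy_i$, or
$y_i^2$. This leaves the eight monomials $z_1z_2z_3$ with $z_i\in\{x_i,y_i\}$.

Varying $\lambda$ and $\mu$ gives $x_1x_2x_3$ and $y_1y_2y_3$. Varying $Q_i$
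gives $(x_i-y_i)x_jy_k$ for $\{i,j,k\}=\{1,2,3\}$; the determinants do not
contribute here, as $\lambda=\mu=0$. So the six remaining monomials are
congruent modulo $I$:
\[
x_1x_2y_3\equiv y_1x_2y_3\equiv y_1x_2x_3\equiv y_1y_2x_3
\equiv x_1y_2x_3\equiv x_1y_2y_3. \qedhere
\]
\end{proof}

\section{Identifying the fibers}
\label{sect:fibers}

Consider the morphism
\[
\pi_b=(Q_1:Q_2:Q_3)\colon X_b\setminus\{Q_1=Q_2=Q_3=0\}\longrightarrow\bP^2.
\]
For $p\in\bP^2$, let $S_{b,p}\subset X_b$ be the closure of $\pi_b^{-1}(p)$,
with its reduced structure.

\begin{theo}\label{theo:fibers}
For general $(b,p)\in B\times\bP^2$, the variety $S_{b,p}$ is a smooth sextic
del Pezzo surface with canonical class $-h$. It meets the plane $\{y=0\}$ in
exactly three points.
\end{theo}

\begin{proof}
The shape of \eqref{eq:F} is preserved by invertible linear changes of $x$, of
$y$, and of $(Q_1,Q_2,Q_3)$: these transform the $\ell_i$ and rescale $\lambda$
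and $\mu$. So we may take $p=(0:0:1)$. A general pencil
$\langle Q_1,Q_2\rangle$ of bilinear forms can be diagonalized. It then consists
of the forms $\sum c_ix_iy_i$ with $\sum n_ic_i=0$, for some non-zero constants
$n_1,n_2,n_3$. After rescaling the $x_i$ we may therefore assume that
\[
Q_1=x_1y_1-x_3y_3,\qquad Q_2=x_2y_2-x_3y_3,
\]
with $Q_3,\ell,\lambda,\mu$ general.

Put $x^\#=(x_2x_3,\,x_1x_3,\,x_1x_2)$, and use coordinates $(s,x,y,t)$ on
$\bP^7$. The Segre threefold $V=\bP^1\times\bP^1\times\bP^1\subset\bP^7$ is the
closure of the set of points $(1,u,u^\#,u_1u_2u_3)$ with $u\in\bC^3$. Its usual
nine quadratic equations read
\begin{equation}\label{eq:segre}
x^\#=sy,\qquad y^\#=tx,\qquad x_1y_1=x_2y_2=x_3y_3=st.
\end{equation}
In particular $Q_1$ and $Q_2$ vanish on $V$. The first two rows of
$(\partial Q_i/\partial y_j)$ are $(x_1,0,-x_3)$ and $(0,x_2,-x_3)$, with cross
product $x^\#$. Hence the first determinant in \eqref{eq:F} is $Q_3(x,x^\#)$,
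and likewise the second is $Q_3(y^\#,y)$. By \eqref{eq:segre} and bilinearity,
\begin{equation}\label{eq:factor}
F_b=Q_3\cdot(\ell_3+\lambda s+\mu t)\qquad\text{on } V.
\end{equation}

Let $S'=V\cap\{\ell_3+\lambda s+\mu t=0\}$. This is a general hyperplane
section of $V$. By Bertini's theorem and adjunction it is a smooth,
anticanonically embedded del Pezzo surface of degree six. We claim that the
projection $q(s,x,y,t)=(x,y)$ maps $S'$ isomorphically onto $S_{b,p}$.

The projection is defined everywhere on $S'$, because $x=y=0$ would give
$st=\lambda s+\mu t=0$ and so $s=t=0$. On the chart $y_i=1$ of $S'$ we have
$s=x^\#_i$ and $t=-(\ell_3+\lambda s)/\mu$, so $s$ and $t$ are polynomials in
$x$ and $y$. By symmetry the same holds on the chart $x_i=1$. Thus $q|_{S'}$ is
a closed embedding.

By \eqref{eq:factor}, $q$ maps $S'\cap\{Q_3\neq0\}$ into $\pi_b^{-1}(p)$.
Conversely, let $(x,y)\in\pi_b^{-1}(p)$. The three products $x_iy_i$ have a
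common value $w$, and $x,y\neq0$ since $Q_3(x,y)\neq 0$. For
$\{i,j,k\}=\{1,2,3\}$ we have $x^\#_iy_j=wx_k=x^\#_jy_i$, so $x^\#=sy$ for some
$s$. In the same way $y^\#=tx$ for some $t$. Then
\[
wy_i=x_jy^\#_k=tx_jx_k=sty_i
\]
for each $i$, so $w=st$. Hence $(s,x,y,t)$ lies on $V$, and on $S'$ by
\eqref{eq:factor}. As $Q_3$ is general, $S'\cap\{Q_3\ne0\}$ is dense in $S'$.
Taking closures proves the claim.

Finally, at a point of $S'$ with $y=0$ we have $x\neq0$, and \eqref{eq:segre}
reduces to $x^\#=0$ and $t=0$. So $x$ is any one of the three coordinate points,
and the equation of the hyperplane determines $s$.
\end{proof}

\section{Zero-cycles on sextic del Pezzo surfaces}
\label{sect:cycles}

Manin proved that a smooth sextic del Pezzo surface over a perfect field is
rational over that field if it has a rational point
\cite[Cor.~1 to Thm.~3.10]{Man66}. The following consequence is well known, as
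is the torsor used to prove it; compare \cite[\S30]{Man86} and \cite{Blunk}.

\begin{prop}\label{prop:criterion}
Let $S$ be a smooth sextic del Pezzo surface over a field $k$ of characteristic
zero. If $S$ has a zero-cycle of degree one, then $S$ is rational over $k$.
\end{prop}

\begin{proof}
Over $\bar k$, the surface is the blow-up of $\bP^2$ at the three coordinate
points. The identity component of its automorphism group is the diagonal torus,
which acts simply transitively on the complement of the six lines. This
complement $S^\circ$ is defined over $k$, and is thus a torsor under the
$k$-torus $G=\Aut^0(S)$. Let $\alpha\in H^1(k,G)$ be its class.

If $S$ has a closed point with residue field $k'$, then $S_{k'}$ is rational by
Manin's theorem. So $S^\circ(k')\neq\emptyset$, and $\alpha$ restricts to zero
over $k'$. Corestriction gives $[k':k]\,\alpha=0$. By hypothesis these degrees
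have greatest common divisor one, so $\alpha=0$. Thus $S(k)\neq\emptyset$, and
Manin's theorem applies over $k$.
\end{proof}

\section{Rational cubics of discriminant 18}
\label{sect:rational}

Recall that $X\in\cC_d$ if $h^2$ lies in a saturated rank-two sublattice of
$A(X)$ of discriminant $d$. By \cite[Thm.~1.0.1]{Has00}, $\cC_{18}$ is
irreducible of dimension $19$ and $\cC_2$ is empty.

A \emph{marking} of $X$ will mean a class $\sigma\in A(X)$ with $\sigma.h^2=6$
and $\sigma.\sigma=18$. The lattice $N=\langle h^2,\sigma\rangle$ has
discriminant $18$. It is saturated, since otherwise its saturation would have
discriminant $2$. Hence $X\in\cC_{18}$.

Fix one marked cubic, and let $L\supset N$ be its middle cohomology lattice,
which is unimodular of signature $(21,2)$. Let $\Gamma$ be the group of
isometries of $L$ fixing $h^2$ and $\sigma$, and put
\[
\cD=\{[\omega]\in\bP(N^\perp\otimes\bC):\ \omega.\omega=0,\
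\omega.\bar\omega<0\}.
\]
We use the following standard consequences of the Torelli theorem \cite{Voi86}
and Baily--Borel theory; see \cite[\S\S3, 5.2]{Has00}, and also
\cite[\S2.3]{Has16} and \cite[\S2]{Bra}.
\begin{itemize}
\item Marked cubics $(X,\sigma)$ have an irreducible coarse moduli space $\cM$,
and the forgetful map $\cM\to\cC_{18}$ is finite and surjective.
\item The period map identifies $\cM$ with a Zariski open subset of the
quasi-projective variety $\Gamma\backslash\cD$.
\item A class $\Sigma\in L\setminus N$ is of type $(2,2)$ exactly along
$\cD\cap\Sigma^\perp$. The image of this set in $\Gamma\backslash\cD$ is empty
or an algebraic divisor.
\end{itemize}

Two preliminary statements lead to the main theorem.

\begin{prop}\label{prop:U}
There is a non-empty Zariski open set $U\subset\cC_{18}$ with the following
property. Let $k=\bC(\bP^2)$. For every $X\in U$ and every marking $\sigma$ of
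$X$, there is a smooth sextic del Pezzo surface $S\subset X_k$ of class $\sigma$
which has a zero-cycle of degree three and satisfies $k(S)\simeq\bC(X)$ over
$\bC$.
\end{prop}

\begin{proof}
Choose a dense open set $W\subset B\times\bP^2$ over which the $X_b$ are smooth,
Theorem~\ref{theo:fibers} holds, and the $S_{b,p}$ form a smooth projective
family. Let $B^\circ\subset B$ be its image. For $b\in B^\circ$, the class
$\sigma_b=[S_{b,p}]$ with $(b,p)\in W$ is independent of $p$ and locally
constant in $b$.

We have $\sigma_b.h^2=6$. The tangent bundle of $X_b$ has $c_1=3h$ and
$c_2=6h^2$, and that of $S_{b,p}$ has $c_1=h$ and $\deg c_2=6$. So the normal
bundle $\cN$ has $c_1(\cN)=2h$, and
\[
\sigma_b.\sigma_b=\deg c_2(\cN)=(6h^2-2h^2).\sigma_b-6=18.
\]
Thus $b\mapsto(X_b,\sigma_b)$ defines a morphism $B^\circ\to\cM$. It is dominant
by Theorem~\ref{theo:moduli}, since $\cM$ is irreducible of dimension $19$. Its
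image therefore contains the complement of a proper closed subset of $\cM$.
Remove the image of that closed subset from $\cC_{18}$ to obtain $U$.

Every marked cubic over $U$ is now of the form $(X_b,\sigma_b)$ with
$b\in B^\circ$. Take $S$ to be the generic fiber of the family
$\{S_{b,p}\}_p$. It contains the generic fiber of $\pi_b$ as a dense open
subset, so $k(S)\simeq\bC(X_b)$. Its reduced intersection with $\{y=0\}$ is a
zero-cycle of degree three.
\end{proof}

The next argument is Murre's \cite{Mur}. Voisin has shown that the factor $2$
can be dropped \cite[Thm.~1.4]{Voi13}, but we do not need this.

\begin{lemm}\label{lemm:twice}
If $X$ is a smooth cubic fourfold and $\Sigma\in A(X)$, then $2\Sigma$ is the
class of an algebraic cycle with integer coefficients.
\end{lemm}

\begin{proof}
A line on $X$ yields the classical unirational parametrization
$\bP^4\dashrightarrow X$ of degree two \cite[\S1.7]{Has16}. Resolve it to a
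morphism $\phi\colon Y\to X$ by successive blow-ups along smooth centers. Each
blow-up adds to $H^4$ only copies of $H^0$ and $H^2$ of its center, embedded by
algebraic correspondences. By the Lefschetz $(1,1)$ theorem, every Hodge class
in $H^4(Y,\bZ)$ is therefore algebraic. Hence so is
$\phi_*\phi^*\Sigma=2\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $X\in U$ carry classes as in \eqref{eq:classes}, and let $S\subset X_k$ be
the surface given by Proposition~\ref{prop:U}. Intersecting $S$ with a cycle of
class $2\Sigma$ gives a zero-cycle on $S$ of degree $2\sigma.\Sigma$, which is
prime to three. Since $S$ also has a zero-cycle of degree three, it has one of
degree one. By Proposition~\ref{prop:criterion}, $k(S)$ is purely
transcendental over $k=\bC(\bP^2)$. So $X$ is rational.

We turn to the locus where \eqref{eq:classes} holds. Let $\Sigma\in L$ satisfy
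$3\nmid\sigma.\Sigma$. Then $\Sigma\notin N$, because $\sigma.N=6\bZ$, so
$K=\langle h^2,\sigma,\Sigma\rangle$ has rank three. Let
$\cC_K\subset\cC_{18}$ be the image of the set of marked cubics with a period
in $\cD\cap\Sigma^\perp$. It is empty or a divisor in $\cC_{18}$, and in the
latter case it has codimension two in $\cC$. The cubics satisfying
\eqref{eq:classes} are exactly the members of the countable union
$\bigcup\cC_K$.

To prove density, it is enough to show that the sets $\cD\cap\Sigma^\perp$ with
$\sigma.\Sigma=1$ have dense union in $\cD$. We use the standard argument for
Noether--Lefschetz loci; compare \cite[\S5.3.4]{Voi03}. As $\sigma$ is primitive
and $L$ is unimodular, there is a class $\Sigma_0\in L$ with
$\sigma.\Sigma_0=1$. Given $[\omega]\in\cD$, choose a non-zero
$v\in N^\perp\otimes\bR$ with $v.\omega=0$; this imposes two real linear
conditions on a space of dimension $21$. For $n\geq1$ choose
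$\Sigma_n\in\Sigma_0+N^\perp$ such that $\Sigma_n-nv$ stays bounded. Then
\[
\sigma.\Sigma_n=1\qquad\text{and}\qquad \Sigma_n/n\longrightarrow v.
\]
Since $\cD$ is open in a smooth quadric, there is a holomorphic disc
$z\mapsto[\omega(z)]$ in $\cD$ with $\omega(0)=\omega$ on which $v.\omega(z)$ is
not identically zero. This function vanishes at $0$, and it is the locally
uniform limit of $\Sigma_n.\omega(z)/n$. By Hurwitz's theorem,
$\Sigma_n.\omega(z)$ has a zero $z_n$ for large $n$, with $z_n\to0$. This proves
density.

Finally, a finite union of divisors cannot be dense in $\cC_{18}$, so infinitely
many of the $\cC_K$ are distinct.
\end{proof}

\begin{rema}
The loci constructed in \cite[\S4]{AHTV} are those with $\sigma.\Sigma=1$, so
Theorem~\ref{theo:main} covers all of them. As noted at the end of that paper,
one can go beyond $U$ by specializing rationality in smooth projective families
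\cite{KT}: if a component of some $\cC_K$ meets $U$, then all its members are
rational.
\end{rema}

\end{document}
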